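\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\lie}{\mathfrak{l}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\co}{\mathfrak{co}}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Ein}{\mathsf{Ein}}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Conformal symmetries of Lorentzian spaces]{Conformal symmetries of Lorentzian spaces of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

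\begin{abstract}
We extend the Bilyalov--Defrise-Carter theorem from dimension four to every dimension $n\ge3$. Near a generic point at which a smooth Lorentzian metric is not conformally flat, either all conformal vector fields are Killing for one metric in the conformal class, or they are homothetic for a plane wave metric in the class. The same alternative holds for the pseudo-group of local conformal transformations, and it is decided by the $5$-jet of the metric. No homogeneity is assumed. We deduce a global characterization of plane waves. We also classify, up to covering, all Lorentzian manifolds with a transitive essential conformal group, including the conformally flat ones. Finally, we show that the reduction to homotheties fails in neutral signature.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An old question in conformal geometry asks when the conformal symmetries of a metric become isometries after a rescaling. In Riemannian signature this happens wherever the conformal curvature is non-zero, because its norm supplies the conformal factor (see \cite{Nagano}). In Lorentzian signature all polynomial invariants of a non-zero curvature tensor may vanish, and the conclusion may fail. The standard examples are the plane waves
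\begin{equation}\label{pw}
g=2\,\dd u\,\dd v+x^\top Q(u)x\ \dd u^2+\dd x^\top \dd x,\qquad x\in\R^{n-2},
\end{equation}
where $Q(u)$ is a symmetric matrix. The homotheties $(u,x,v)\mapsto(u,\lambda x,\lambda^2v)$ have fixed points, so for $\lambda\ne1$ they preserve no metric in the conformal class.

In dimension four, a classical theorem of Bilyalov \cite{Bilyalov} and Defrise-Carter \cite{DC} says that, generically, there are no other examples: if a spacetime is neither conformally flat nor conformal to a plane wave, its conformal algebra is locally isometric for a rescaled metric. The regularity assumptions that this statement needs were clarified by Hall and Steele \cite{Hall,HS}. These proofs go through the Petrov classification.

As far as we know, in higher dimensions the corresponding statement has been proved only for homogeneous structures. Alekseevsky and Galaev \cite{AG} treated simply connected spaces with a connected transitive conformal group, and Leistner, Mehidi and Zeghib \cite{LMZ} treated locally conformally homogeneous spaces. Both papers analyze a grading of a transitive Lie algebra of conformal vector fields. For results about a single vector field near one of its zeros, see \cite{Al85,DFMPZ}.

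\medskip

We prove the theorem in all dimensions, with no assumption on the size of the orbits. Throughout, $W$ denotes the $(1,3)$ Weyl tensor if $n\ge4$, and the Cotton tensor if $n=3$. The \emph{regular} points of a Lie algebra of conformal vector fields are defined in Section~\ref{sec-term} by a constant rank condition. They form a dense open set.

\begin{theorem}\label{thm-algebra}
Let $(M,g)$ be a smooth Lorentzian manifold of dimension $n\ge3$, let $\g$ be a Lie algebra of conformal vector fields on $M$, and let $p$ be a regular point with $W_p\neq0$. Then on a neighborhood of $p$ there is a metric $\hat g$ conformal to $g$ with one of the following properties:
\begin{enumerate}
\item every element of $\g$ is a Killing field of $\hat g$;
\item $n\ge4$, the metric $\hat g$ is a plane wave, and every element of $\g$ is homothetic for $\hat g$.
\end{enumerate}
\end{theorem}

There is also a version for all local conformal transformations, whether or not they come from vector fields.

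\begin{theorem}\label{thm-pseudo}
Let $(M,g)$ be a smooth Lorentzian manifold of dimension $n\ge3$, with pseudo-group of local conformal transformations $\mathbf P$. There are disjoint $\mathbf P$-invariant open sets $M_0,M_1,M_2$, with dense union, such that:
\begin{enumerate}
\item $M_0$ is conformally flat;
\item $M_1$ is locally conformal to plane waves with $W\ne0$, on which $\mathbf P$ acts by homotheties;
\item on $M_2$, the pseudo-group $\mathbf P$ preserves a smooth metric $s_g\,g$.
\end{enumerate}
Here $s_g$ is a universal semialgebraic function of the $5$-jet of $g$. If $n=3$, then $M_1$ is empty.
\end{theorem}

The proof begins with an argument used in \cite{LMZ}, in the framework of Gromov \cite{Gro}: the isotropy group of a jet is algebraic, so by the Jordan decomposition a non-isometric element of it can be replaced by a hyperbolic one (Section~\ref{sec-isotropy}). Without homogeneity there is no transitive Lie algebra for this element to grade. We use it to solve, point by point, a linear equation for a Weyl connection (Section~\ref{sec-connection}). The solution is unique. It is therefore smooth, although the hyperbolic elements are not chosen continuously, and its curvature is invariant under each of them. This forces it to be the Levi-Civita connection of a plane wave.

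\medskip

In Section~\ref{sec-global} we turn to global transformations. First, we obtain a form of the global theorem of \cite{AG} in which homogeneity is not assumed.

\begin{theorem}\label{thm-global}
Let $(M,g)$ be a Lorentzian manifold of dimension $n\ge3$ on which $W$ has no zeros. Assume that every point is fixed by a conformal diffeomorphism of $M$ whose differential there is not an isometry. Then the universal cover of $M$ is conformal to $I\times\R^{n-1}$ with a metric \eqref{pw}, where $u$ ranges over an open interval $I$.
\end{theorem}

The theorems of \cite{AG,LMZ} leave conformally flat spaces as one of their alternatives; those with non-faithful isotropy representation were studied in \cite{Al17}. We determine all of them, and arrive at the following list.

\begin{theorem}\label{thm-homog}
Let $(M,g)$ be a Lorentzian manifold of dimension $n\ge3$ whose conformal group is transitive and preserves no metric in the conformal class. Then the universal cover of $M$ is conformal to the Einstein static universe $\R\times\mathbb S^{n-1}$ or to a geodesically complete homogeneous plane wave on $\R^n$.

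In the conformally flat case there are four possibilities: $\R\times\mathbb S^{n-1}$, and $\R^n$ with the metric \eqref{pw} for $Q=\varepsilon\Id$, $\varepsilon\in\{-1,0,1\}$.
\end{theorem}

In the last section we show that the signature matters. In signature $(2m,2m)$ there is a homogeneous conformal structure with $W\neq0$ whose conformal algebra is not homothetic for any metric on any open set. Our results do not decide the Lichnerowicz conjecture for compact Lorentzian manifolds, for which we refer to \cite{DFMPZ}.

\section{Terminology}\label{sec-term}

Manifolds are smooth and connected, and $n\ge3$. The tensor $W$ is conformally invariant, and it vanishes on an open set exactly when that set is conformally flat.

Let $f$ be a local diffeomorphism fixing $p$, with $(f^*g)_p=\lambda^2g_p$. The number $\lambda>0$ is the \emph{distortion} of $f$ at $p$; it depends only on the conformal class. We call $p$ \emph{self-similar} if some local conformal transformation fixes $p$ with distortion different from $1$. We call $p$ \emph{formally self-similar} if there are a local diffeomorphism $f$ fixing $p$ and a positive function $\Omega$, with $\Omega(p)\ne1$, such that $f^*g$ and $\Omega^2g$ have the same $5$-jet at $p$.

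For a conformal vector field $X$, write $\mathcal L_Xg=2\sigma_Xg$. A point $p$ is \emph{regular} for a Lie algebra $\g$ of such fields if the ranks of the two linear maps
\begin{equation}\label{ranks}
\g\ni X\longmapsto X(q),\qquad \g\ni X\longmapsto \big(X(q),\sigma_X(q)\big)
\end{equation}
are constant for $q$ near $p$. Since ranks are lower semicontinuous, the regular points form a dense open set.

A \emph{Weyl connection} is a torsion-free connection preserving the conformal class. These are the connections $\nabla_X=\nabla^g_X+S_\Upsilon(X)$, where $\nabla^g$ is the Levi-Civita connection, $\Upsilon$ is a $1$-form, and
\begin{equation}\label{weylchange}
S_\Upsilon(X)Y=\Upsilon(X)Y+\Upsilon(Y)X-g(X,Y)\Upsilon^\sharp .
\end{equation}
With $T=T_pM$, the curvature of such a connection at $p$ lies in
\[\mathcal C=\Lambda^2T^*\otimes\co(T).\]
If the curvature is $\so$-valued everywhere, then $\nabla$ is locally the Levi-Civita connection of a metric in the class, unique up to a constant factor. In particular, a flat Weyl connection forces $W=0$.

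A \emph{null frame} is a splitting $T=\R k\oplus E\oplus\R\ell$ with $k,\ell$ null, $g(k,\ell)=1$ and $E=\{k,\ell\}^\perp$. We write $\langle\cdot,\cdot\rangle$ for the Euclidean product on $E$. Define $H$ and $N_w$ in $\so(T)$, for $w,x\in E$, by
\[
Hk=-k,\quad Hx=0,\quad H\ell=\ell,\qquad N_wk=w,\quad N_wx=-\langle w,x\rangle\ell,\quad N_w\ell=0 .
\]
Endomorphisms act on tensors as derivations, and this action is denoted by a dot. The identity $\Id$ acts on tensors of type $(r,s)$ by $r-s$, and $H$ acts diagonalizably with integer eigenvalues. On both $\Lambda^2T^*$ and $\co(T)$ these eigenvalues are $-1,0,1$. Hence the eigenvalues of $H$ on $\mathcal C$ lie between $-2$ and $2$, and the eigenspace for $2$ is
\begin{equation}\label{top}
\mathcal C_2=(\ell^\flat\wedge E^\flat)\otimes\{N_w\mid w\in E\}.
\end{equation}

\section{Plane waves}

\subsection{The normal form}
A Lorentzian metric is a \emph{plane wave} if it has a non-zero parallel null vector field $\xi$ and its curvature satisfies
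\begin{equation}\label{pwdef}
R(X,Y)=0,\qquad \nabla_XR=0\qquad\text{whenever }X,Y\in\xi^\perp .
\end{equation}
We allow $R=0$. The normal form \eqref{pw} is well known. We include its derivation because the chart will be used globally.

\begin{lemma}\label{lem-chart}
In a plane wave, let $\gamma$ be a null geodesic with $g(\xi,\dot\gamma)=1$. Let $e_1,\dots,e_{n-2}$ be parallel orthonormal fields along $\gamma$, orthogonal to $\xi$ and $\dot\gamma$. Wherever it is defined, the map
\[\Phi_\gamma(u,x,v)=\exp_{\gamma(u)}\Big(\sum_i x^ie_i+v\xi\Big)\]
pulls the metric back to one of the form \eqref{pw}.
\end{lemma}

\begin{proof}
Put $X=\sum x^ie_i+v\xi$ and $k=\dot\gamma(u)$, and transport $X$, $k$ and the $e_i$ in parallel along $s\mapsto\exp(sX)$. By \eqref{pwdef}, $R$ is parallel along this geodesic. By the pair symmetry of $R$, the vector $R(k,X)X$ is orthogonal to $\xi^\perp$, so it equals $-c\,\xi$ for some constant $c$. As $\xi$ is parallel, $c$ does not depend on $v$, and so $c=x^\top Q(u)x$. The Jacobi fields belonging to $\partial_u,\partial_{x^i},\partial_v$ are $k+\frac12s^2c\,\xi$, $se_i$ and $s\xi$. Their scalar products at $s=1$ give \eqref{pw}.
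\end{proof}

Since $\gamma$ can be chosen through any point, all points of a plane wave are self-similar. Note also that a geodesic of \eqref{pw} with $\dot u=1$ is obtained by solving the linear equation $\ddot x=Q(u)x$ and then integrating to find $v$. On $I\times\R^{n-1}$ it therefore exists for all $u\in I$.

\subsection{Weyl tensors of type N}\label{sec-typeN}
Let $n\ge4$. A non-zero Weyl tensor $W$ on $T$ is of \emph{type N} if $W\in\mathcal C_2$ for some null frame. The space \eqref{top} depends only on the line $\R\ell$, and the set of null lines is compact. So the tensors of type N form, together with $0$, a closed set.

\begin{lemma}\label{lem-alpha}
If $W$ is of type N, there is a non-zero multiple $\alpha$ of $\ell^\flat$, unique up to sign, such that
\begin{equation}\label{quartic}
\tr\big((W(\cdot,X)X)^2\big)=\alpha(X)^4\qquad\text{for all }X\in T .
\end{equation}
In particular, $W$ determines the line $\R\ell$.
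\end{lemma}

\begin{proof}
We have $W(k,x)=N_{Ax}$ for a non-zero endomorphism $A$ of $E$, which is symmetric by the pair symmetry of $W$. The map $W(\cdot,X)X$ takes values in $\ell^\perp$, kills $\ell$, and induces $-g(\ell,X)^2A$ on $\ell^\perp/\R\ell\simeq E$. Thus $\alpha=\pm(\tr A^2)^{1/4}\,\ell^\flat$.
\end{proof}

Suppose that the Weyl tensor of a metric is of type N at every point. Then $\pm\alpha$ is conformally invariant. Let $F$ be the symmetric $4$-linear form associated with the left side of \eqref{quartic}. For a local vector field $X$ with $\alpha(X)\neq0$,
\[\alpha=\pm F(X,X,X,X)^{-3/4}\,F(X,X,X,\cdot).\]
Hence $\alpha$ can locally be chosen smooth, and its $r$-jet is determined up to sign by the $r$-jet of $W$.

\section{The formal isotropy group}\label{sec-isotropy}

\subsection{A hyperbolic element}
The next lemma is a version for finite jets of the reduction carried out in \cite[Section~4]{LMZ}.

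\begin{lemma}\label{lem-hyp}
Let $p$ be formally self-similar. Then there are a null frame at $p$, numbers $c\neq0$ and $\beta\ge0$, a metric $g'$ conformal to $g$ near $p$, and a local diffeomorphism $\phi$ fixing $p$, such that
\[\dd\phi_p=\exp(cB),\qquad B=\Id+\beta H,\]
and such that $\e^{-2c}\phi^*g'$ and $g'$ have the same $5$-jet at $p$.
\end{lemma}

\begin{proof}
Let $\m$ be the ideal of germs of functions vanishing at $p$. The $6$-jets of local diffeomorphisms fixing $p$ correspond to the automorphisms of the algebra $\m/\m^7$, and these form a real algebraic group. Those that preserve the $5$-jet of $g$ up to a factor form the subgroup $\Gamma$ defined by the polynomial equations
\[(f^*g)_{ij}\,g_{rs}\equiv(f^*g)_{rs}\,g_{ij}\pmod{\m^6}.\]
The distortion of such a jet is $|\det\dd f_p|^{1/n}$.

By assumption, $\Gamma$ has an element with distortion $\e^c\ne1$. Its hyperbolic part belongs to $\Gamma$ (Appendix~\ref{app}) and has the same distortion. Choose $n$ eigenvectors of this hyperbolic part that project to a basis of $\m/\m^2$, and use representatives of them as coordinates. In these coordinates the hyperbolic part is the jet of a diagonal linear map $\phi$ with positive entries.

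The Lorentz transformation $\e^{-c}\dd\phi_p$ is diagonalizable with positive eigenvalues. So it equals $\exp(c\beta H)$ for some null frame and some $\beta\in\R$. Exchanging $k$ and $\ell$ if necessary, we get $\beta\ge0$.

Let $g'$ be the metric in the class with determinant $-1$ in our coordinates. The metrics $\e^{-2c}\phi^*g'$ and $g'$ are proportional up to order $5$ at $p$ and have the same determinant. Hence their $5$-jets agree.
\end{proof}

We say that $p$ is of \emph{exponent} $\beta$ if such data exist. Since $B$ is diagonalizable over $\R$ and $c\neq0$, every tensor at $p$ that is fixed by $\dd\phi_p$ is annihilated by $B$. For instance, $W$ and $\nabla^{g'}W$ involve at most five derivatives of $g'$ and are unchanged by constant rescalings. Thus
\begin{equation}\label{BW}
B\cdot W_p=0,\qquad B\cdot(\nabla^{g'}W)_p=0 .
\end{equation}

\subsection{The possible exponents}

\begin{lemma}\label{lem-beta}
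Assume that $W_p\ne0$ is annihilated by $\Id+\beta H$, where $\beta\ge0$. If $n\ge4$, then $\beta\in\{1,2\}$, and $\beta=1$ implies $W_p\in\mathcal C_2$. If $n=3$, then $\beta\in\{\frac32,3\}$.
\end{lemma}

\begin{proof}
The Weyl tensor lies in $\mathcal C$, where $\Id+\beta H$ has the eigenvalues $-2+j\beta$ for integers $|j|\le2$. The Cotton tensor lies in $\Lambda^2T^*\otimes T^*$, where the eigenvalues are $-3+j\beta$ with $|j|\le2$.
\end{proof}

The following consequence is a special case of a result of Kruglikov and The \cite{KT} on prolongations of annihilators of curvature.

\begin{lemma}\label{lem-inj}
If $W_p\ne0$ and $S_\Upsilon(X)\cdot W_p=0$ for all $X\in T$, then $\Upsilon=0$.
\end{lemma}

\begin{proof}
Since $S_\Upsilon(\Upsilon^\sharp)=g(\Upsilon,\Upsilon)\Id$, the covector $\Upsilon$ is null. Suppose that it is non-zero, and put $k=\Upsilon^\sharp$. For each null vector $\ell$ with $g(k,\ell)=1$, formula \eqref{weylchange} gives $S_\Upsilon(\ell)=\Id+H$ in the null frame defined by $k$ and $\ell$. By Lemma~\ref{lem-beta}, $n\ge4$ and $W_p$ is of type N with respect to every such $\ell$. This contradicts Lemma~\ref{lem-alpha}.
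\end{proof}

\section{Towards a canonical Weyl connection}\label{sec-connection}

Theorems~\ref{thm-algebra}--\ref{thm-global} all rest on the following statement.

\begin{proposition}\label{prop-main}
Assume that $W$ has no zeros on $M$ and that the formally self-similar points are dense. Then $n\ge4$, the tensor $W$ is everywhere of type N, and there is a unique Weyl connection $\nabla$ with $\nabla\alpha=0$. This connection is preserved by all local conformal transformations. Locally, it is the Levi-Civita connection of a plane wave metric in the conformal class, with parallel null vector field $\alpha^\sharp$.
\end{proposition}

The connection, and an auxiliary one used to exclude the exponents other than $1$, come from a linear algebra argument.

\begin{lemma}\label{lem-linear}
Let $\tau$ be a smooth tensor field on an open set $U$. Assume that at every $q\in U$ the linear map
\[L_q\colon\Upsilon\longmapsto\big(X\mapsto S_\Upsilon(X)\cdot\tau_q\big)\]
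is injective, and that for each $q$ in a dense subset some Weyl connection satisfies $(\nabla\tau)_q=0$. Then there is a unique Weyl connection on $U$ with $\nabla\tau=0$. It is smooth, and its $r$-jet at a point is determined by the $(r+1)$-jets of $g$ and $\tau$ at that point.
\end{lemma}

\begin{proof}
We have to solve $L\Upsilon=-\nabla^g\tau$. In a chart, take adjoints with respect to the Euclidean metric and set $\Upsilon=-(L^*L)^{-1}L^*\nabla^g\tau$. This $1$-form is smooth, and it is the solution at every point where a solution exists. So it solves the equation on a dense set, and hence everywhere. The local solutions agree by uniqueness, and the last assertion can be read off from the formula.
\end{proof}

\begin{lemma}\label{lem-inv}
Assume that Lemma~\ref{lem-linear} applies to $\tau=W$, or that $W$ is of type N on $U$ and it applies to $\tau=\alpha$. Let $R$ be the curvature of the resulting connection. If $p\in U$ is formally self-similar and $B$ is as in Lemma~\ref{lem-hyp}, then $B\cdot R_p=0$. If $n\ge4$, then also $B\cdot(\nabla R)_p=0$.
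\end{lemma}

\begin{proof}
By uniqueness, the connections belonging to the pairs $(g',\tau)$ and $(\e^{-2c}\phi^*g',\phi^*\tau)$ are $\nabla$ and $\phi^*\nabla$. The two metrics have the same $5$-jet at $p$.

If $n\ge4$, then $\tau$ and $\phi^*\tau$ have the same $3$-jet at $p$. For $\tau=\alpha$ the signs agree, because $\dd\phi_p$ has no negative eigenvalue. Hence $\nabla$ and $\phi^*\nabla$ have the same $2$-jet, and $\dd\phi_p$ fixes $R_p$ and $(\nabla R)_p$.

If $n=3$, the $2$-jets of $\tau$ and $\phi^*\tau$ agree. So do the $1$-jets of the connections, and $\dd\phi_p$ fixes $R_p$.
\end{proof}

\subsection{Case $\beta\ne1$}
We need one algebraic fact. The last part of its proof follows the computation for symmetric pairs in \cite[Section~5]{AG}.

\begin{lemma}\label{lem-III}
Let $R\in\mathcal C$ satisfy the first Bianchi identity. Assume that $R$ is annihilated by $B=\Id+2H$ and by all the endomorphisms $R(X,Y)$. Then $R=0$.
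\end{lemma}

\begin{proof}
Suppose that $R\neq0$. The eigenvalues of $B$ on $\R k$, $E$, $\R\ell$ are $-1$, $1$, $3$, and those of $\ad_B$ on $\co(T)$ are $-2,0,2$. So, for $x,y\in E$,
\begin{align*}
R(k,x)&=a(x)B+b(x)H+C_x, & R(x,y)&=N_{q(x,y)},\\
R(\ell,k)&=N_w, & R(x,\ell)&=0,
\end{align*}
with $a,b\in E^*$, $C_x\in\so(E)$ and $q(x,y),w\in E$.

From $B\cdot R=0$ and $\Id\cdot R=-2R$ we get $H\cdot R=R$. Thus $R(k,x)\cdot R=0$ reads $C_x\cdot R=-b(x)R$. The eigenvalues of $C_x$ on tensors are purely imaginary, so $b=0$.

The Bianchi identities for $(k,x,\ell)$, $(x,y,k)$ and $(x,y,z)$ are
\begin{gather}
3a(x)=\langle w,x\rangle,\label{B1}\\
q(x,y)=a(y)x-a(x)y+C_yx-C_xy,\label{B2}\\
\langle q(x,y),z\rangle+\langle q(y,z),x\rangle+\langle q(z,x),y\rangle=0.\label{B3}
\end{gather}
Let $E_1\subset E$ be spanned by $w$ and the values of $q$. For $z\in E_1$ we have $N_z\cdot R=0$. Evaluate this on $(k,x)$, using $[B,N_z]=2N_z$ and $[C_x,N_z]=N_{C_xz}$. The result is
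\begin{equation}\label{B4}
2a(x)z+C_xz+q(z,x)+\langle z,x\rangle w=0\qquad(z\in E_1,\ x\in E).
\end{equation}
Put $z=x=w$ and take the scalar product with $w$. With \eqref{B1} this gives $\frac53|w|^4=0$. Hence $w=0$ and $a=0$.

Now \eqref{B2} and \eqref{B3} show that the cyclic sum of $\langle C_xy,z\rangle$ vanishes, and therefore
\[\langle q(x,y),z\rangle=\langle C_zx,y\rangle .\]
So $C_z=0$ for $z\perp E_1$. For $z\in E_1$, equations \eqref{B2} and \eqref{B4} give $C_zx=2C_xz$. If $x\perp E_1$, the right side vanishes. If $x\in E_1$, we can apply the identity twice and get $C_zx=4C_zx$. Thus $C=0$, then $q=0$, and finally $R=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem-nowhere}
If $W$ has no zeros on $M$, the points of exponent $\beta\ne1$ form a nowhere dense set.
\end{lemma}

\begin{proof}
Suppose that they are dense in a non-empty open set $U$, and let $p\in U$ be one of them. We use Lemma~\ref{lem-beta}. If $n\ge4$, then $\beta=2$, and the eigenvalues of $B$ on tensors of type $(1,4)$ are odd integers. If $n=3$, the eigenvalues of $B$ on tensors of type $(0,4)$ lie in $-4+\frac32\mathbb Z$. In neither case is $0$ an eigenvalue, so $(\nabla^{g'}W)_p=0$ by \eqref{BW}. By Lemmas~\ref{lem-inj} and~\ref{lem-linear}, there is a Weyl connection on $U$ with $\nabla W=0$. We apply Lemma~\ref{lem-inv} to its curvature $R$.

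\smallskip
\noindent\textbf{Case} $\boldsymbol{n=3}$. The eigenvalues of $B$ on $\mathcal C$ lie in $-2+\frac32\mathbb Z$. Hence $R_p=0$.

\smallskip
\noindent\textbf{Case} $\boldsymbol{n\ge4}$. The tensor $\nabla R$ is of type $(1,4)$, so it vanishes at $p$. By density it vanishes on $U$, and the Ricci identity gives $R(X,Y)\cdot R=0$. Then $R_p=0$ by Lemma~\ref{lem-III}.

\smallskip
In both cases $R$ vanishes on a dense subset of $U$. So $\nabla$ is flat, which contradicts $W\ne0$.
\end{proof}

\subsection{Case $\beta=1$, and proof of Proposition~\ref{prop-main}}
By Lemma~\ref{lem-nowhere}, the points of exponent $1$ are dense. Lemma~\ref{lem-beta} shows that $n\ge4$ and that $W$ is of type N at these points. By Section~\ref{sec-typeN}, $W$ is of type N everywhere, and we may choose $\alpha$ smoothly near any point.

We check the assumptions of Lemma~\ref{lem-linear} for $\tau=\alpha$. By \eqref{weylchange},
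\[L\Upsilon=-\Upsilon\otimes\alpha-\alpha\otimes\Upsilon+g(\alpha,\Upsilon)\,g .\]
Suppose that $L\Upsilon=0$. The first two terms form a bilinear form of rank at most $2<n$, so $g(\alpha,\Upsilon)=0$, and then $\Upsilon=0$. Thus $L$ is injective.

Let $p$ be of exponent $1$, so that $B$ has the eigenvalues $0,1,2$ on $\R k$, $E$, $\R\ell$. The forms $\alpha$ and $\phi^*\alpha$ have the same $1$-jet at $p$, so $B$ annihilates $(\nabla^{g'}\alpha)_p$. The kernel of $B$ in $T^*\otimes T^*$ is spanned by $\alpha\otimes\alpha=-\frac12L\alpha$. Hence some Weyl connection satisfies $(\nabla\alpha)_p=0$.

We obtain a unique Weyl connection with $\nabla\alpha=0$. The equation does not depend on the sign of $\alpha$. So $\nabla$ is defined on all of $M$ and is preserved by all local conformal transformations.

Let $p$ again be of exponent $1$. By Lemma~\ref{lem-inv}, $R_p\in\mathcal C_2$. By \eqref{top}, $R_p$ takes values in $\so(T)$, and $R_p(X,Y)=0$ for $X,Y\in\ker\alpha$. Moreover, if $BX=\mu X$, then $B\cdot(\nabla R)_p=0$ gives
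\[B\cdot(\nabla_XR)_p=\mu\,(\nabla_XR)_p .\]
Now $B$ has no positive eigenvalue on $\mathcal C$, while its eigenvalues on $\ker\alpha=E\oplus\R\ell$ are positive. Hence $(\nabla_XR)_p=0$ for all $X\in\ker\alpha$.

By continuity these properties hold on all of $M$. Consequently $\nabla$ is locally the Levi-Civita connection of a metric in the class, and this metric satisfies \eqref{pwdef} with $\xi=\alpha^\sharp$. \qed

\section{Proof of Theorems~\ref{thm-algebra} and~\ref{thm-pseudo}}

\subsection{Proof of Theorem~\ref{thm-algebra}}
We work on a connected neighborhood of $p$ on which $W\ne0$ and the two ranks in \eqref{ranks} are constant.

Assume first that the ranks differ. Then for every $q$ there is an $X\in\g$ with $X(q)=0$ and $\sigma_X(q)\ne0$. Its local flow shows that $q$ is self-similar. Proposition~\ref{prop-main} gives a plane wave metric $\hat g$ near $p$ whose Levi-Civita connection is preserved by $\g$. A conformal map that preserves the Levi-Civita connection is a homothety, so (2) holds.

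Now assume that the ranks agree. The values of the fields in $\g$ span an involutive distribution of constant rank, and $X(q)\mapsto\sigma_X(q)$ is a well-defined smooth $1$-form along its leaves. This form is closed, because
\[\sigma_{[X,Y]}=X\sigma_Y-Y\sigma_X .\]
By the Poincar\'e lemma with parameters, there is a smooth function $\psi$ near $p$ with $X\psi=\sigma_X$ for all $X\in\g$. Then (1) holds for $\hat g=\e^{-2\psi}g$. \qed

\subsection{Proof of Theorem~\ref{thm-pseudo}}
Let $J$ be the semialgebraic set of $5$-jets of Lorentzian metrics at $0\in\R^n$. Call $j,j_0\in J$ equivalent if
\begin{equation}\label{equiv}
j=f^*(\Omega^2j_0)
\end{equation}
for the $6$-jet $f$ of a diffeomorphism fixing $0$ and the $5$-jet $\Omega$ of a positive function. This relation is semialgebraic, so it has a semialgebraic set $\Sigma$ of representatives (Appendix~\ref{app}). The formally self-similar jets form a semialgebraic union of classes.

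Put $s(j)=0$ if $j$ is formally self-similar. Otherwise, write $j$ as in \eqref{equiv} with $j_0\in\Sigma$, and put $s(j)=\Omega(0)^{-2}$. This is well defined, since two such expressions with different values of $\Omega(0)$ would make $j_0$ formally self-similar. The function $s$ is semialgebraic and invariant under changes of coordinates. It therefore defines a function $s_g\ge0$ on every Lorentzian manifold, and
\begin{equation}\label{scal}
s_{f^*g}=s_g\circ f,\qquad s_{\Omega^2g}=\Omega^{-2}s_g .
\end{equation}

Let $M_0$ be the interior of $\{W=0\}$, and let $M_1$ be the interior of $\{W\ne0,\ s_g=0\}$. Let $M_2$ be the set of points near which $s_g$ is smooth and positive. These sets are $\mathbf P$-invariant. They are disjoint, because conformally flat points are self-similar. Proposition~\ref{prop-main} gives (2), and shows that $M_1=\emptyset$ if $n=3$. Statement (3) follows from \eqref{scal}.

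It remains to prove density. Partition $J$ into finitely many smooth submanifolds, on each of which $s$ is either zero or smooth and positive (Appendix~\ref{app}). In a chart of $M$, their preimages under the smooth map $q\mapsto j^5_qg$ are finitely many locally closed sets covering the chart. So their interiors have dense union. An interior on which $s_g>0$ lies in $M_2$. In an interior on which $s_g=0$, the set $M_0\cup M_1$ is dense. \qed

\begin{remark}
An exceptional set has to be removed even where $W\ne0$. For $n\ge4$, the metric
\[2\,\dd u\,\dd v+v\,x^1\,\dd u^2+\dd x^\top\dd x\]
has the homotheties $(u,x,v)\mapsto(\lambda^{-1}u,\lambda x,\lambda^3v)$. At the origin its only curvature component, up to symmetries, is $R_{uvu1}\ne0$. Thus $\mathrm{Ric}_{u1}\neq0$, and so $W_{u212}\ne0$. In particular $W$ is not zero there. Since it is annihilated by $\Id+2H$, which annihilates no covector, it is not of type N by Lemma~\ref{lem-alpha}. Hence the origin lies in none of the sets $M_i$.
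\end{remark}

\section{On global conformal transformations}\label{sec-global}

\subsection{Proof of Theorem~\ref{thm-global}}
The assumptions pass to the universal cover, so let $M$ be simply connected. By Proposition~\ref{prop-main}, we may assume that $g$ is a plane wave on all of $M$, that $\alpha=\dd u$ is parallel, and that conformal diffeomorphisms are homotheties preserving $\pm\alpha$. The leaves of $\ker\alpha$ are totally geodesic, and they are flat by \eqref{pwdef}.

Given $p\in M$, choose a conformal diffeomorphism $f$ fixing $p$ with distortion $\lambda<1$. Then $\dd f_p$ multiplies $\xi=\alpha^\sharp$ by $\pm\lambda^2$ and induces a similarity of ratio $\lambda$ on $\xi^\perp/\R\xi$. So its powers tend to zero on $\ker\alpha_p$. The map $\exp_p$ is defined and injective near $0$, and $f\circ\exp_p=\exp_p\circ\,\dd f_p$. Therefore $\exp_p$ is defined and injective on all of $\ker\alpha_p$. As this holds for each $p$, the leaves are complete flat affine manifolds, and $\exp_p$ maps $\ker\alpha_p$ diffeomorphically onto the leaf through $p$.

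Let $\gamma\colon I\to M$ be a maximal null geodesic with $\alpha(\dot\gamma)=1$. Since $u$ is injective along $\gamma$, the map $\Phi_\gamma$ of Lemma~\ref{lem-chart} is an isometric embedding of $I\times\R^{n-1}$. Its image $U_\gamma$ is the union of the leaves that meet $\gamma$.

Suppose that $U_\gamma$ meets $U_\delta$ for another such geodesic $\delta$. Then $\gamma$ meets $U_\delta$. By the observation after Lemma~\ref{lem-chart}, it meets every leaf in $U_\delta$, so $U_\delta\subset U_\gamma$. The open sets $U_\delta$ cover $M$, hence $U_\gamma$ is closed, and $U_\gamma=M$. \qed

\subsection{Open orbits in the Einstein universe}
Write $\R^{2,n}=\R^2\oplus\R^{n-2}\oplus\R^2$, with coordinates $(a,x,b)$ and quadratic form $2a\cdot b+|x|^2$. Let $\Ein$ be its projectivized null cone. The isotropic plane $\Pi=\{a=0,\ x=0\}$ defines a closed null geodesic $\Delta\subset\Ein$, whose complement is $\{a\neq0\}$.

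For $\varepsilon=0,1,-1$, let $a(t)$ be $(1,t)$, $(\cosh t,\sinh t)$, $(\cos t,\sin t)$, respectively, so that $\ddot a=\varepsilon a$. Map $(t,x,v)\in\R^n$ to the null vector $(a(t),x,b)$ with $a\cdot b=-\frac12|x|^2$ and $\dot a\cdot b=v$. The induced metric is
\begin{equation}\label{cw}
2\,\dd t\,\dd v+\varepsilon|x|^2\,\dd t^2+\dd x^\top\dd x .
\end{equation}
For $\varepsilon=0$ we obtain a Minkowski chart. For $\varepsilon=1$ we obtain the domain $\{|a_2|<|a_1|\}$. Under the action $(a,x,b)\mapsto(Aa,x,(A^\top)^{-1}b)$ of $\mathsf{SL}(2,\R)$, it is equivalent to a half-space of Minkowski space bounded by a null hyperplane. For $\varepsilon=-1$ we obtain the universal covering of $\Ein\smallsetminus\Delta$.

\begin{proposition}\label{prop-orbit}
Let $\mathcal O\subset\Ein$ be an open orbit of a connected Lie subgroup $L\subset\mathsf O(2,n)$ with Lie algebra $\lie$. Assume that some $B\in\lie$ is diagonalizable over $\R$ and acts by $-1$ on a line $p\in\mathcal O$. Then, up to $\mathsf O(2,n)$, the orbit $\mathcal O$ is $\Ein$, $\Ein\smallsetminus\Delta$, Minkowski space, or a half-space of Minkowski space bounded by a null hyperplane.
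\end{proposition}

\begin{proof}
First, every $L$-invariant homogeneous polynomial of positive degree vanishes on the null cone. Indeed, it vanishes on the line $p$ because of $B$, hence over $\mathcal O$, and hence on the cone by analyticity. In particular, $L$ preserves no proper non-zero non-degenerate subspace $V$, since the squared norm of the projection to $V$ would be such a polynomial. Three cases remain.

\smallskip
\noindent\textbf{Case 1: $L$ is irreducible.} By the classification of Di Scala and Leistner \cite{DL}, $L$ is conjugate to one of the following: $\mathsf{SO}^0(2,n)$; for $n=2m$, one of $\mathsf U(1,m)$, $\mathsf{SU}(1,m)$, $\mathbb S^1\cdot\mathsf{SO}^0(1,m)$; for $n=3$, the irreducible $\mathsf{SO}^0(1,2)$.

The group $\mathbb S^1\cdot\mathsf{SO}^0(1,m)$ preserves $|{-z_0^2}+z_1^2+\dots+z_m^2|^2$ on $\C^{1,m}$, which is non-zero at the null vector $(1,\mathrm i,0,\dots,0)$. The group $\mathsf{SO}^0(1,2)$ preserves a non-zero cubic form. This form is not divisible by the quadratic one, since there is no invariant linear form. So these two groups are excluded. The others are transitive on $\Ein$.

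\smallskip
\noindent\textbf{Case 2: $L$ preserves a null line.} The light cone of the corresponding point is invariant and has empty interior, so it misses $\mathcal O$. Thus $\mathcal O$ lies in Minkowski space, on which $L$ acts by affine similarities. With $p$ as origin, $B=\Id+\beta H$ for some null frame and some $\beta\ge0$. If $\beta<1$, all eigenvalues of $B$ are positive, and $\mathcal O$ is the whole space.

Let $\beta\ge1$. The eigenvalues on $\ell^\perp$ are positive, so $\ell^\perp\subset\mathcal O$. In the Lie algebra of affine similarities, $\ad_B$ is diagonalizable, and its eigenspace for $1+\beta$ consists of the translations along $\ell$. The evaluation map from $\lie$ to the tangent space at the origin is surjective and $B$-equivariant. Hence $\lie$ contains these translations.

If the linear part of $L$ does not preserve $\R\ell$, then $\lie$ also contains the translations along a second null line. This line is transverse to $\ell^\perp$, so $\mathcal O$ is the whole space. Otherwise $\mathcal O$ is a union of hyperplanes parallel to $\ell^\perp$. They are indexed by an open orbit of a connected group of affine maps of $\R$, that is, by $\R$ or by a half-line.

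\smallskip
\noindent\textbf{Case 3: $L$ preserves an isotropic plane, but no null line.} We may assume that the plane is $\Pi$. Then $\mathcal O\subset\Ein\smallsetminus\Delta$, and we have $L$-equivariant projections
\[[a,x,b]\ \overset{\pi_1}{\longmapsto}\ [a,x]\ \overset{\pi_2}{\longmapsto}\ [a]\in\R\mathrm P^1 .\]
The fibers of $\pi_1$ are affine lines, and those of $\pi_2$ are affine spaces of dimension $n-2$. The group $L$ has no fixed point in $\R\mathrm P^1$, so it is transitive there, and the image of $\lie$ in $\mathfrak{sl}(2,\R)$ is either everything or conjugate to $\so(2)$.

The endomorphism induced by $B$ on the Euclidean space $\Pi^\perp/\Pi$ is skew and diagonalizable over $\R$, hence zero. So $B$ generates non-trivial dilations of the fiber of $\pi_2$ through $\pi_1(p)$, centered at that point. Therefore $\pi_1(\mathcal O)$ contains this fiber, and hence all fibers of $\pi_2$. To conclude that $\mathcal O=\Ein\smallsetminus\Delta$, it suffices to find one fiber of $\pi_1$ inside $\mathcal O$.

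If the image of $\lie$ is conjugate to $\so(2)$, then $B$ acts by $-1$ on $\R^{2,n}/\Pi^\perp$, and hence by $1$ on $\Pi$. So it dilates the fiber of $\pi_1$ through $p$, and this fiber lies in $\mathcal O$.

If the image is $\mathfrak{sl}(2,\R)$, we use the Levi--Malcev theorem. After a conjugation in the stabilizer of $\Pi$, the group $L$ contains the copy of $\mathsf{SL}(2,\R)$ described above. Choose $[a,x,b]\in\mathcal O$ with $x\ne0$, and let $a^\perp\ne0$ be orthogonal to $a$. The unipotent matrices fixing $a$ send $b$ to $b+t\,(a\cdot b)\,a^\perp$, $t\in\R$. Since $a\cdot b\ne0$, this orbit is a whole fiber of $\pi_1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-homog}}
If all elements of a stabilizer had distortion $1$, transporting the metric from one point would give an invariant metric. So every point is fixed by a conformal diffeomorphism with distortion different from $1$. This property and transitivity pass to the universal cover, so let $M$ be simply connected.

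If $W\ne0$, Theorem~\ref{thm-global} identifies $M$ with a plane wave on $I\times\R^{n-1}$. The conformal group consists of homotheties, preserves $\pm\dd u$ and is transitive. Hence $I=\R$, and the metric is geodesically complete. By the chart $\Phi_\gamma$, each point is fixed by homotheties of every positive ratio. Composing with these, we see that the isometry group is transitive as well.

If $W=0$, Liouville's theorem gives a developing map $M\to\Ein$ that is equivariant for a homomorphism $\rho$ from $G=\Conf(M)$ to $\mathsf{PO}(2,n)$. The identity component $G^0$ is transitive. So the developing map is a covering of an open orbit $\mathcal O$ of $\rho(G^0)$.

Let $\Lambda\subset\mathsf O(2,n)$ be the normalizer of the Lie algebra of $\rho(G^0)$. It is an algebraic group containing the preimage of $\rho(G)$. Its identity component $L$ permutes the open orbits of $\rho(G^0)$, so it preserves $\mathcal O$ and is transitive on it. Fix $p\in\mathcal O$. The stabilizer of $p$ in $\Lambda$ is algebraic, and it contains an element whose eigenvalue on the line $p$ has modulus different from $1$. A multiple of the logarithm of its hyperbolic part is an element $B$ as in Proposition~\ref{prop-orbit}. Hence $M$ is the universal cover of one of the four domains listed there. These covers are $\R\times\mathbb S^{n-1}$ and the three spaces \eqref{cw}. Each of them is homogeneous and has conformal transformations with a fixed point of distortion different from $1$. \qed

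\section{On neutral signature}

Let $\omega$ be the standard symplectic form on $\R^{2m}$, $m\geq1$. On the set $M$ of all $(u,v)\in\R^{2m}\times(\R^{2m})^*$ with $v\ne0$, consider the metric of signature $(2m,2m)$
\begin{equation}\label{neutral}
g=2\sum_i\dd u^i\,\big(\dd v_i+v_i\,\omega(u,\dd u)\big).
\end{equation}
It is a Riemann extension in the sense of Patterson and Walker \cite{PW}.

\begin{proposition}
The conformal structure of \eqref{neutral} is homogeneous and has nowhere vanishing Weyl tensor. There is no metric in the conformal class, on any non-empty open set, for which all conformal vector fields of $M$ are homothetic.
\end{proposition}

\begin{proof}
The group $\mathsf{Sp}(2m,\R)$ acts by isometries; let $Y_A$ be the vector field induced by $A\in\mathfrak{sp}(2m,\R)$. The field $D=\sum v_i\partial_{v_i}$ commutes with every $Y_A$ and satisfies $\mathcal L_Dg=g$. For $a\in\R^{2m}$, the map
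\[(u,v)\longmapsto\big(u+a,\ \e^{-\omega(a,u)}v\big)\]
multiplies $g$ by $\e^{-\omega(a,u)}$. These maps are generated by the fields $X_a=\partial_a-\omega(a,u)D$, and
\[[X_a,X_b]=2\omega(a,b)D .\]
So the fields $Y_A$, $X_a$ and $D$ span a Lie algebra $\g\simeq\mathfrak{sp}(2m,\R)\ltimes\mathfrak{heis}$ with $[\g,\g]=\g$. The group they generate is transitive on $M$.

Fix $p=(0,v)$. Choose a diagonalizable $A$ such that $Y_A(p)=-D(p)$. Then $Z=Y_A+D$ vanishes at $p$, and $\mathcal L_Zg=g$. By transitivity, $\g$ is not an algebra of Killing fields for any metric in the class on any open set. A commutator of homothetic fields is a Killing field, and $[\g,\g]=\g$. So $\g$ is not homothetic for such a metric either.

Suppose that $W$ vanishes at one point, and hence everywhere. Then $\g$ embeds in $\so(2m+1,2m+1)$, and the fields vanishing at $p$ are those that preserve a certain null line. The image of $D$ is nilpotent by Lie's theorem. The image of $Y_A$ is semisimple, because $A$ is a semisimple element of a semisimple Lie algebra. So $Z=Y_A+D$ is the Jordan decomposition of $Z$, and $D$ preserves every line that $Z$ preserves. This gives $D(p)=0$, which is false.
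\end{proof}

\appendix

\section{Tools from real algebraic geometry}\label{app}

\subsection*{Jordan decomposition}
Every $\gamma\in\mathsf{GL}(N,\R)$ is, in a unique way, a commuting product of a unipotent, an elliptic and a hyperbolic element. Elliptic means semisimple with eigenvalues of modulus $1$. Hyperbolic means diagonalizable with positive eigenvalues. The decomposition is compatible with passing to invariant subspaces and quotients. A real algebraic subgroup containing $\gamma$ contains all three factors, and its Lie algebra contains the logarithm of the hyperbolic one. See \cite[Chapter~4]{Morris}.

\subsection*{Semialgebraic sets}
Besides the Tarski--Seidenberg theorem, we have used two facts.
\begin{enumerate}
\item A semialgebraic equivalence relation on a semialgebraic set admits a semialgebraic subset meeting each class exactly once \cite[Chapter~6, \S1]{vdD}.
\item The domain of a semialgebraic function can be partitioned into finitely many semialgebraic smooth submanifolds, on each of which the function is smooth and of constant sign. This follows from a cylindrical decomposition into Nash cells adapted to its graph \cite[Chapter~2]{BCR}.
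\end{enumerate}

\end{document}
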